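# A short proof of the 2-approximation theorem for tree-cut width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Oum, Paul, Sau and Thilikos proved that tree-cut width can be approximated within a factor of 2 in time $2^{O(w^2\log w)}n^2$. We give a short, self-contained proof that uses neither treewidth nor dynamic programming. Its only outside tool is the Ford–Fulkerson algorithm.

## 1. Introduction

Tree-cut width, denoted $\operatorname{tcw}$, was introduced by Wollan [13]. We reprove the main theorem of Kim, Oum, Paul, Sau and Thilikos [9].

> **Theorem.** There is an algorithm that, given an $n$-vertex graph $G$ and an integer $w\ge 0$, either outputs a tree-cut decomposition of $G$ of width at most $2w$ or correctly reports that $\operatorname{tcw}(G)>w$. It runs in time $2^{O(w^2\log w)}n^2$.

**Previous work.** To my knowledge this is still the best bound for the problem, and [9] contains its only proof. That proof repeatedly solves an auxiliary problem, *Constrained Star-Cut Decomposition*. To solve it, it bounds treewidth in terms of tree-cut width [5], runs a treewidth approximation algorithm [1], makes the resulting decomposition nice, and performs dynamic programming on it. It also uses the monotonicity of tree-cut width under immersions [13] and a linear-time algorithm for 3-edge-connected components. A later adaptation to another parameter [2] keeps the dynamic programming. A constructive exact decision algorithm is known [6], but it rests on immersion obstructions and does not give the time bound above.

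**What is new.** The contribution is a simpler proof, which needs none of those tools. It rests on two observations.

1. To split a vertex set $S$, pad its boundary to exactly $2w+1$ edges. All conditions of the auxiliary problem, including non-triviality, can then be replaced by one: *cover $S$ by $w$ sets, each having at most one vertex or at most $2w$ boundary edges.*
2. Such a cover can be found by a three-step branching procedure on minimum cuts.

The algorithm is deterministic. For $w\ge1$ it runs in time $O(w^{2w^2+4}n^2)$. Unlike the dynamic program, it uses space polynomial in $n$ and $w$.

**Credit.** The outline is that of [9]: reduce to 3-edge-connected graphs, then split recursively, using a weighted centroid to show that a split exists. Padding is modelled on Robertson and Seymour's treewidth approximation [12]. Branching until a minimum cut grows too large is familiar from multiway cut [3]. Lemma 1 adapts the version that Korhonen and Oum use for branch-width [10, Section 3], and its uncrossing step also appears in [11]. Counting only tree edges of adhesion at least 3 is an idea of [7]. The loop in Section 6 is in the style of Gomory and Hu [8]. No result of these papers is assumed.

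## 2. Preliminaries

Graphs are nonempty and may have parallel edges. Loops are always deleted. A graph is stored as adjacency lists with edge multiplicities, and a *pass* is a computation taking time linear in the size of these lists.

Let $d_G(Y)$ be the number of edges of $G$ with exactly one end in $Y$. The graph $G$ is *3-edge-connected* if $d_G(Y)\ge3$ whenever $\emptyset\ne Y\subsetneq V(G)$.

A *tree-cut decomposition* of $G$ is a tree $T$ with disjoint, possibly empty *bags* $X_t$, for $t\in V(T)$, whose union is $V(G)$.

- Each edge of $T$ divides $V(G)$ into two sides. Its *adhesion* is the number of edges of $G$ between them.
- A *branch* at $t$ is the union of the bags in one component of $T-t$. The *torso* at $t$ arises from $G$ by identifying each nonempty branch to a single vertex.
- The *3-center* at $t$ arises from the torso by repeatedly *suppressing* vertices outside $X_t$ of degree at most 2. To suppress a vertex, delete it and, if it had two distinct neighbors, add an edge between them. Equivalently, merge it into a neighbor, or delete it if it is isolated.

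The *width* is the maximum of all adhesions and of the numbers of vertices of all 3-centers. The minimum possible width is $\operatorname{tcw}(G)$. Since $\operatorname{tcw}(G)\ge1$, we assume $w\ge1$ from now on.

Call a decomposition *good* if all adhesions are at most $2w$ and every node $t$ satisfies
$$|X_t|+\#\{\text{edges of }T\text{ at }t\text{ with adhesion at least }3\}\le w+1 .$$
Suppression never increases a degree, so the left side bounds the size of the 3-center. As $w+1\le 2w$, **a good decomposition has width at most $2w$.**

We use two textbook facts about the cut function $d$ of a graph.

**(P)** $d(C\setminus D)+d(D\setminus C)\le d(C)+d(D)$. The difference is twice the number of edges between $C\cap D$ and the complement of $C\cup D$.

**(F)** (Ford–Fulkerson [4].) Given a vertex set $A$ and a vertex $r\notin A$, let $\lambda$ be the minimum of $d(C)$ over sets $C\supseteq A$ with $r\notin C$. There are $\lambda$ edge-disjoint paths from $A$ to $r$. There is also a *largest minimizer*, containing all other minimizers: it consists of the vertices that cannot reach $r$ in the residual graph of a maximum flow. For any $k\ge1$, in $O(k)$ passes one either finds this set or learns that $\lambda>k$.

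## 3. Finding a partition

Let $F$ be a graph with vertex set $S\cup\{r\}$, where $r\notin S$. Call a set $C\subseteq S$ *light* if $|C|\le1$ or $d_F(C)\le 2w$.

**Lemma 1.** *In $O(w^{2w^2+3})$ passes, one can either partition $S$ into at most $w$ light sets or conclude that $S$ is not a union of $w$ light sets.*

*Proof.* For $A\subseteq S$, put
$$\lambda(A)=\min\{d_F(C):A\subseteq C\subseteq S\}.$$
This is nondecreasing in $A$. If $\lambda(A)\le2w$, let $\operatorname{cl}(A)$ be the largest minimizer. Otherwise let $\operatorname{cl}(A)=A$. Run the following procedure, starting with all $A_i$ empty.

> **Search**$(A_1,\dots,A_w)$
>
> 1. If some $\operatorname{cl}(A_i)$ is not light, fail.
> 2. If the sets $\operatorname{cl}(A_i)$ cover $S$, return them.
> 3. Pick one vertex $v\in S$ outside all of them. For each $i=1,\dots,w$, call Search with $v$ added to $A_i$. Return the first cover found, and fail if there is none.

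*The search is shallow.* We claim that $|A_i|\le 2w$ in every call that passes step 1. If $\lambda(A_i)>2w$, then $A_i=\operatorname{cl}(A_i)$ is light although $d_F(A_i)>2w$, so $|A_i|\le1$. Otherwise every earlier value $A$ of $A_i$ had $\lambda(A)\le2w$. The vertex $v$ added to $A$ lay outside $\operatorname{cl}(A)$, hence in no minimizer, so $\lambda(A\cup\{v\})>\lambda(A)$. Therefore $|A_i|\le\lambda(A_i)\le2w$.

Each level of recursion adds one vertex, so the depth is at most $2w^2+1$. There are thus $O(w^{2w^2+1})$ calls, and by (F) each takes $O(w^2)$ passes.

*The search finds a cover if one exists.* Let light sets $Z_1,\dots,Z_w$ cover $S$. Consider a call with $A_i\subseteq Z_i$ for all $i$, such as the initial call. If $\lambda(A_i)\le2w$, then $\operatorname{cl}(A_i)$ is light by definition. Otherwise $d_F(Z_i)>2w$, so $|Z_i|\le1$ and $\operatorname{cl}(A_i)=A_i$ is again light. Hence step 1 does not fail. If step 3 is reached, an index $i$ with $v\in Z_i$ preserves the inclusions. Since the depth is bounded, some call returns a cover.

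*A cover yields a partition.* Treat each pair $C,D$ of sets in the cover once. If $d_F(C\setminus D)\le d_F(C)$, replace $C$ by $C\setminus D$. Otherwise $d_F(D\setminus C)\le d_F(D)$ by (P), and we replace $D$ by $D\setminus C$. The two sets become disjoint, stay light, and keep their union. Sets only shrink, so treated pairs remain disjoint. Finally, discard the empty sets. This takes $O(w^2)$ passes. ∎

## 4. Decomposing a 3-edge-connected graph

Let $H$ be a graph. If it has one vertex, a single bag is a good decomposition. Otherwise call Build$(V(H))$.

> **Build**$(S)$, for $S\subseteq V(H)$ with $|S|\ge2$ and $d_H(S)\le2w$
>
> 1. Form $F$ from $H[S]$ by adding a new vertex $r$, with one edge $vr$ for each edge of $H$ from $v\in S$ to $V(H)\setminus S$. Then add edges between $r$ and an arbitrary vertex of $S$ until $r$ has degree exactly $2w+1$.
> 2. Use Lemma 1 to partition $S$ into at most $w$ light sets. If this fails, abort.
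> 3. Create a node whose bag is the union of the one-vertex parts. For each larger part $P$, attach the root of Build$(P)$ as a child.

Each larger part $P$ satisfies $d_H(P)\le d_F(P)\le2w$, so the recursive calls are valid. Because of the padding, **$S$ itself is not light**, so there are at least two parts. By induction, Build$(S)$ makes at most $1+\sum_P(|P|-1)\le|S|-1$ calls, counting itself.

If no call aborts, the result is good. Indeed, the tree edge above the root of Build$(P)$ has adhesion $d_H(P)\le2w$, and at each node the bag size plus the number of children is at most $w$.

Write $H\preceq G$ if $V(H)\subseteq V(G)$ and
$$d_H(Y\cap V(H))\le d_G(Y)\qquad\text{for all }Y\subseteq V(G).$$
This relation is reflexive and transitive.

**Lemma 2.** *If $H$ is 3-edge-connected, $H\preceq G$ and $\operatorname{tcw}(G)\le w$, then Build never aborts.*

*Proof.* Consider a call, with its set $S$ and graph $F$. We must cover $S$ by at most $w$ light sets.

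Fix a decomposition of $G$ of width at most $w$. Give each $v\in S$ weight equal to the number of edges $vr$ in $F$, and give the other vertices of $G$ weight 0. The total weight is $2w+1$. Orient each tree edge toward its heavier side, and let $t$ be a node with no outgoing edge. Then every branch $Z$ at $t$ has weight at most $w$. Counting separately the edges from $Z\cap S$ to $r$ and to $S\setminus Z$ gives
$$d_F(Z\cap S)\le w+d_H(Z\cap V(H))\le w+d_G(Z)\le 2w .$$

Each vertex of the torso at $t$ stands for a branch or for a single vertex of $X_t$. Call it *essential* if this set meets $S$. Intersecting these sets with $S$ partitions $S$ into light sets, one for each essential vertex. As $S$ is not light, there are at least two essential vertices.

It remains to show that all essential vertices survive in the 3-center, since then there are at most $w$ of them. Suppose not, and consider the first one to be suppressed. View each earlier suppression as a merger into a neighbor or as the deletion of an isolated vertex. Our vertex then stands for a set $Y\subseteq V(G)$ and has degree $d_G(Y)$. The set $Y$ meets $S$. It does not contain $S$, because no other essential vertex has been merged into it. Hence
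$$d_G(Y)\ge d_H(Y\cap V(H))\ge3,$$
so the vertex cannot be suppressed, a contradiction. ∎

## 5. Cuts with at most two edges

Let $x,y$ be distinct vertices of a graph $J$. Suppose that a minimum cut $(A,B)$ with $x\in A$ and $y\in B$ has at most two edges. Let $a\in A$ and $b\in B$ be the ends of a cut edge, or arbitrary vertices if there is no cut edge. Define

- $J_A$, on vertex set $A$, by merging all of $B$ into $a$;
- $J_B$, on vertex set $B$, by merging all of $A$ into $b$.

**Lemma 3.** *We have $J_A\preceq J$ and $J_B\preceq J$. Good decompositions of $J_A$ and $J_B$ can be joined by one tree edge to form a good decomposition of $J$.*

*Proof.* The graph $J_A$ is $J[A]$, plus one extra edge $aa'$ if there is a second cut edge whose end $a'\in A$ differs from $a$. Clearly $J[A]\preceq J$, so suppose the extra edge is present. By (F) there are two edge-disjoint $x$–$y$ paths, and each uses exactly one cut edge. Their final segments, from $a$ and from $a'$ to $y$, form an $a$–$a'$ walk that uses no edge of $J[A]$. Every set $Y$ separating $a$ from $a'$ cuts an edge of this walk, which pays for the extra edge. Thus $J_A\preceq J$, and symmetrically $J_B\preceq J$.

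Now join the node whose bag contains $a$ to the node whose bag contains $b$. For every edge of the first tree, all of $B$ lies on the same side as $a$, so its adhesion is unchanged. The same holds symmetrically for the second tree. The new edge has adhesion at most $2\le2w$, and so it is not counted at either of its ends. Hence the decomposition is good. ∎

## 6. Proof of the theorem

**Step 1: reject dense graphs.** If $G$ has more than $2wn$ pairs of adjacent vertices, report $\operatorname{tcw}(G)>w$.

To see that this is correct, root a decomposition of width at most $w$. Charge each adjacent pair to an end $v\in X_t$ whose node $t$ is at least as deep as that of the other end. The other end lies in $X_t$, which has at most $w$ vertices, or across the tree edge above $t$, which has adhesion at most $w$. So each vertex is charged at most $2w$ times.

**Step 2: split along small cuts.** We maintain a family of graphs whose vertex sets partition $V(G)$, with some vertices marked. The invariant is that each graph has a marked vertex, and none of its cuts of size at most 2 separates two marked vertices. Start with $G$ and one marked vertex.

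While there is an unmarked vertex $y$, let $J$ be its graph and let $x$ be a marked vertex of $J$. Use (F) to test whether a minimum $x$–$y$ cut $(A,B)$ has at most two edges. If so, replace $J$ by $J_A$ and $J_B$. In either case, mark $y$.

This preserves the invariant. If there is no split, every cut of size at most 2 has $y$ on the same side as $x$. If there is a split, all previously marked vertices of $J$ lie in $A$, merging creates no new cuts, and $y$ is the only marked vertex of $J_B$.

After $n-1$ rounds all vertices are marked. Every graph $H$ in the family is then 3-edge-connected, and $H\preceq G$ by Lemma 3.

**Step 3: decompose and join.** Decompose each $H$ as in Section 4. If Build aborts, report $\operatorname{tcw}(G)>w$, which is correct by Lemma 2. Otherwise undo the splits in reverse order, joining the decompositions by Lemma 3. This gives a good decomposition of $G$, which has width at most $2w$.

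**Running time.** Step 1 takes $O(n^2)$ time. Every graph used afterwards has at most $n+1$ vertices and $2wn+1$ adjacent pairs, so a pass takes $O(wn)$ time. Step 2 and the joining take $O(n)$ passes. Build is called fewer than $n$ times in total, and each call takes $O(w^{2w^2+3})$ passes by Lemma 1. The total time is
$$O(w^{2w^2+4}n^2)=2^{O(w^2\log w)}n^2 .$$
Search runs depth-first to depth $O(w^2)$, so the space is polynomial in $n$ and $w$. ∎
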